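\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3cm,right=3cm,bottom=3cm,top=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
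\DeclareMathOperator{\rc}{rc}

\begin{document}
\title{Glimm's theorem without the involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the C*-algebras that are closures of increasing unions of full matrix algebras, where the matrix algebras need not be selfadjoint. We prove that such a C*-algebra can fail to be UHF even when it is simple and nuclear: for each supernatural number, every positive real number occurs as the radius of comparison. On the other hand, the nuclear ones always satisfy the Universal Coefficient Theorem, and the UHF C*-algebras are exactly those that are simple, nuclear and $\cZ$-stable. If either simplicity or nuclearity is omitted, then isomorphism is a complete orbit equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\n$ be an infinite supernatural number. We say that a sequence $(k_n)$ of positive integers has \emph{type} $\n$ if each term divides the next and their least common multiple is $\n$. We write $M_k$ for the algebra of complex $k\times k$ matrices, $\tr$ for its normalized trace, and $M_\n$ for the UHF C*-algebra of type $\n$. The Jiang--Su algebra is denoted by $\cZ$, and a C*-algebra $A$ is \emph{$\cZ$-stable} if $A\cong A\otimes\cZ$.

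\begin{definition}
A unital Banach algebra $A$ is \emph{Banach UHF of type $\n$} if it has unital subalgebras $F_1\subseteq F_2\subseteq\cdots$ with dense union such that $F_n\cong M_{k_n}$ as complex algebras, for some sequence $(k_n)$ of type $\n$.
\end{definition}

The Banach UHF algebras acting on $L^p$-spaces are the UHF $L^p$-operator algebras of Phillips \cite{Ph}. The complex algebra $\bigcup_nF_n$ depends only on $\n$, so all Banach UHF algebras of type $\n$ are completions of a single algebra.

\begin{remark}\label{rem:basic}
Let $A$ be Banach UHF of type $\n$. For $x\in F_n$, the number $|\tr(x)|$ is at most the spectral radius of $x$. Hence $A$ has a unique continuous normalized trace $\tau$, and $\|\tau\|=1$. Invertible elements are dense in $A$. By continuity of K-theory, $(K_0(A),[1],K_1(A))$ is the same as for $M_\n$.
\end{remark}

Glimm's theorem \cite{Gl} says that if $A$ is a C*-algebra and the subalgebras $F_n$ are selfadjoint, then $A\cong M_\n$. Phillips constructed uncountably many nonisomorphic UHF $L^p$-operator algebras of each type, and asked for invariants that classify a reasonable class of them \cite[Problem 5.15]{Ph}. Gardella and Lupini \cite{GL} showed that countable structures cannot classify the simple ones, even for $p=2$. In the family considered in \cite{GL}, the obstruction is due to nonamenability: an amenable member is isomorphic to the spatial algebra, which for $p=2$ is $M_\n$ \cite{Ph}.

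One may therefore expect Glimm's theorem to survive when $A$ itself is a C*-algebra, or at least when $A$ is a simple amenable (that is, nuclear) C*-algebra. Our main result shows that it does not.

\begin{theorem}\label{thm:main}
For every $\n$ and every $r\in(0,\infty)$, there is a simple nuclear C*-algebra which is Banach UHF of type $\n$ and has radius of comparison $r$.
\end{theorem}

C*-algebras that are isomorphic as Banach algebras are $*$-isomorphic \cite{Gar}. Thus the algebraic infinite tensor product $\bigotimes M_2$ is a dense subalgebra of continuum many simple nuclear C*-algebras, no two of which are isomorphic even as Banach algebras. By Remark \ref{rem:basic}, they all have stable rank one and the same K-theory and traces as the CAR algebra.

The next result identifies the hypotheses under which Glimm's theorem does hold. The Universal Coefficient Theorem (UCT) is not among them, because it is automatic.

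\begin{theorem}\label{thm:rigid}
Let $A$ be a Banach UHF C*-algebra of type $\n$. If $A$ is nuclear, then it satisfies the UCT. Consequently, $A\cong M_\n$ if and only if $A$ is simple, nuclear and $\cZ$-stable.
\end{theorem}

By Theorem \ref{thm:main}, $\cZ$-stability cannot be omitted here. Omitting either of the other two hypotheses makes the classification problem as hard as that of all separable C*-algebras.

\begin{theorem}\label{thm:orbit}
For every $\n$, isomorphism is a complete orbit equivalence relation on each of the following classes:
\begin{enumerate}
\item the simple, $\cZ$-stable, Banach UHF C*-algebras of type $\n$;
\item the nuclear, $\cZ$-stable, Banach UHF C*-algebras of type $\n$.
\end{enumerate}
\end{theorem}

In particular, simple monotracial UHF $L^2$-operator algebras of a fixed type remain unclassifiable by countable structures if one considers only those that are C*-algebras. Sabok \cite{Sa} proved completeness for simple nuclear C*-algebras by means of the trace simplex, which in our setting is a point. We leave open the exact complexity of isomorphism for simple nuclear Banach UHF C*-algebras. For $1<p<\infty$ the Banach spaces $L^p([0,1],\ell^2)$ and $L^p([0,1])$ are isomorphic, so all our examples are also isomorphic to UHF $L^p$-operator algebras.

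Topological obstructions to comparison in simple nuclear C*-algebras originate with Villadsen \cite{Vi} and Toms \cite{T06,T08}. The proof of Theorem \ref{thm:main} starts from Villadsen's diagonal maps. The difficulty is to bring their images close to a full matrix algebra while losing an arbitrarily small proportion of the obstruction. We detect the obstruction with the Borsuk--Ulam theorem, so that it survives when relatively few odd equations are imposed on the base space. We then choose these equations so that the required similarity exists. Other borrowed ideas are credited where they are used.

\section{Comparison, complexity and approximation}

Let $A$ be a unital nuclear C*-algebra with a unique tracial state $\tau$, extended without normalization to matrices over $A$. For positive matrices $a,b$ over $A$, write $a\precsim b$ if $\inf_x\|x^*bx-a\|=0$, and set $d_\tau(a)=\lim_n\tau(a^{1/n})$. The \emph{radius of comparison} $\rc(A)$ of \cite{T06} is the infimum of the numbers $r>0$ such that
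\[
d_\tau(a)+r<d_\tau(b)\quad\text{implies}\quad a\precsim b.
\]
(Quasitraces on $A$ are traces by \cite{Ha}.) We will use the following case of \cite[Theorem 4.6]{T09}. If $Y$ is a compact metrizable space of dimension at most $m$, and $a,b$ are positive matrices over $C(Y)$, then
\begin{equation}\label{eq:toms}
\rank a(y)+m/2\le\rank b(y)\ \text{ for all }y\in Y\quad\text{implies}\quad a\precsim b.
\end{equation}

Separable C*-algebras form a standard Borel space, in which an algebra is coded by the norms of the rational $*$-polynomials in a generating sequence \cite{FTT}. Their isomorphism relation is Borel reducible to the orbit equivalence relation of a Polish group action \cite{EFPRTT}. We say that isomorphism on a class of C*-algebras is a \emph{complete orbit equivalence relation} if every such orbit equivalence relation has a Borel reduction to isomorphism with values in that class. Zielinski \cite{Zi} proved that homeomorphism of compact subsets of the Hilbert cube is complete in this sense. It is therefore enough to reduce that relation.

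We will recognize Banach UHF algebras through the following version of Glimm's local characterization.

\begin{criterion}\label{crit}
Let $A$ be a separable unital Banach algebra, and let $(k_n)$ have type $\n$. Suppose that there are unital subalgebras $E_n\cong M_{k_n}$ with $\dist(a,E_n)\to0$ for all $a\in A$. Then $A$ is Banach UHF of type $\n$.
\end{criterion}

\begin{proof}
Let $F\cong M_k$ be a unital subalgebra with matrix units $e_{ij}$. For large $n$ there are unital systems of matrix units $e^n_{ij}\in E_n$ converging to $e_{ij}$. Indeed, holomorphic functional calculus in successive corners of $E_n$ gives orthogonal idempotents $e^n_{ii}\to e_{ii}$ with sum $1$. Compress approximants of $e_{1j}$ and $e_{j1}$ by these idempotents. Their product tends to $e_{11}$, so we can correct the second one by the inverse of that product in $e^n_{11}E_ne^n_{11}$.

The elements $s_n=\sum_ie_{i1}e^n_{1i}$ tend to $1$ and satisfy $s_ne^n_{ij}=e_{ij}s_n$. Thus $s_nE_ns_n^{-1}$ contains $F$ for large $n$, and its distance to each element of $A$ tends to $0$. Repeating this along a dense sequence in $A$ gives the increasing union.
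\end{proof}

A \emph{partition} in a unital C*-algebra is a finite sequence $\cP=(Q_1,\dots,Q_M)$ of projections with sum $1$. It \emph{refines} the partitions obtained from it by summing consecutive terms. An element $a$ is \emph{strictly triangular} for $\cP$ if $Q_iaQ_j=0$ whenever $i\ge j$. It is a classical fact that positive operators of norm one can be close to nilpotent operators \cite{Hed,Her}. We need it in the following form.

\begin{lemma}\label{lem:average}
Let $I$ be a closed ideal in a unital C*-algebra, and let $\cP_1,\dots,\cP_{J+1}$ be partitions, each refining the previous one. For $1\le j\le J$, let $u_j\in I$ be a positive contraction that commutes with $\cP_j$ and satisfies $\|u_jQ\|\le1/J$ for all $Q\in\cP_{j+1}$. Then $e=\frac1J\sum_ju_j$ has distance at most $3/J$ from the set of elements of $I$ that are strictly triangular for $\cP_{J+1}$.
\end{lemma}

\begin{proof}
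Write $\cP_{J+1}=(Q_1,\dots,Q_M)$, and put $P_i^+=Q_i+\dots+Q_M$ and $P_i^-=Q_1+\dots+Q_i$. The distance in question is $\max_i\|P_i^+eP_i^-\|$. This is Arveson's distance formula: it holds in $I^{**}$ by repeated use of Parrott's theorem \cite{Pa}, and hence in $I$ by the Hahn--Banach theorem.

Fix $i$, and let $E_j\in\cP_j$ be the block containing $Q_i$. The contraction $y_j=P_i^+u_jP_i^-$ satisfies $y_j=E_jy_jE_j$. It is therefore within $2/J$ of its compression by $E_j-E_{j+1}$. These projections are mutually orthogonal, so $\|\sum_jy_j\|\le3$.
\end{proof}

\section{Classification}

Throughout this section, $A$ is a Banach UHF C*-algebra of type $\n$, with matrix subalgebras $F_0=\C1\subseteq F_1\subseteq\cdots$. There is no bound on the norms of the matrix units of $F_n$, nor on the similarities built from them. We get around this by replacing a similarity with the projection onto its graph.

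\begin{lemma}\label{lem:graph}
Let $B$ be a separable unital C*-algebra and let $\varphi,\psi\colon A\to B$ be unital $*$-homomorphisms. Suppose that $(S_t)_{t\ge0}$ is a continuous path of invertible elements of $B$ such that $S_t\varphi(x)=\psi(x)S_t$ for $x\in F_n$ and $t\ge n$. Then $[\varphi]=[\psi]$ in the E-theory group $E(A,B)$.
\end{lemma}

\begin{proof}
Set $\Phi=\varphi\oplus\psi$. For $s\in[0,1]$ and $t\geq 0$, define
\[
W=\begin{pmatrix}1-s\\ sS_t\end{pmatrix}\quad\text{and}\quad P_t(s)=W(W^*W)^{-1}W^*\in M_2(B).
\]
For $x\in F_n$ and $t\ge n$ we have $\Phi(x)W=W\varphi(x)$, and so $(1-P_t)\Phi(x)P_t=0$. Since $P_t$ is a projection, it follows that
\[
\|[P_t,\Phi(a)]\|\le\max\{\dist(a,F_n),\dist(a^*,F_n)\}\qquad(a\in A,\ t\ge n).
\]
Hence $a\mapsto P_t\Phi(a)$ is an asymptotic morphism into $C([0,1],M_2(B))$. Its endpoints are $\varphi\oplus0$ and $0\oplus\psi$.
\end{proof}

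\begin{lemma}\label{lem:vanish}
If $A$ is nuclear, then $KK(A,B)=0$ for every separable nuclear C*-algebra $B$ with $K_*(B)=0$.
\end{lemma}

\begin{proof}
Up to KK-equivalence, we may assume that $B$ is a unital Kirchberg algebra \cite[Proposition 8.4.5]{Ro}. By Kirchberg's existence theorem \cite[Theorem A]{Gab}, every element of $KK(A,B)$ that preserves the class of the unit is induced by a unital $*$-homomorphism. Here this applies to all elements, including $0$. As $KK(A,B)=E(A,B)$ for nuclear $A$ \cite[Section 25.6]{Bl}, it is enough to verify the hypothesis of Lemma \ref{lem:graph} for arbitrary unital $\varphi$ and $\psi$.

Put $S_0=1$, and suppose that the path is defined on $[0,n]$. The commutant $C$ of $\varphi(F_n)$ in $B$ is isomorphic, as a Banach algebra, to a nonzero corner of $B$. By \cite{Cu}, all nonzero idempotents of $C$ are equivalent and its invertible group is connected. Both $\varphi$ and $S_n^{-1}\psi(\cdot)S_n$ map the matrix algebra $F_n'\cap F_{n+1}$ unitally into $C$. These two embeddings are therefore conjugate by an invertible element $c_1\in C$. Choose a path $(c_t)$ of invertible elements of $C$ from $1$ to $c_1$, and set $S_{n+t}=S_nc_t$.
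\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We first embed $M_\n$ in $A$. Suppose that, after conjugating the whole sequence by an invertible element, $F_n$ is selfadjoint. The algebra $F_n'\cap F_{n+1}$ is spanned by a compact group $G$ of invertible elements. Conjugation by $(\int_Gg^*g\,dg)^{1/2}$ fixes $F_n$ pointwise and makes $G$ unitary, so it makes $F_{n+1}$ selfadjoint. By induction we obtain a unital $*$-homomorphism $\iota\colon M_\n\to A$. It is an isomorphism on K-theory by Remark \ref{rem:basic}.

Assume that $A$ is nuclear. Lemma \ref{lem:vanish} applies to the mapping cone of $\iota$ and to its suspension. Hence $\iota_*\colon KK(A,M_\n)\to KK(A,A)$ is onto. Thus $A$ is KK-dominated by $M_\n$, and so it satisfies the UCT \cite[Section 23.10]{Bl}.

Unital, separable, simple, nuclear, $\cZ$-stable C*-algebras satisfying the UCT are classified by their K-theory, the class of the unit, their traces, and the pairing between traces and $K_0$; see \cite[Theorem A]{CGSTW} and the references there. With Remark \ref{rem:basic}, this proves the remaining assertion.
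\end{proof}

\section{Simple nuclear algebras}

All maps between spaces in this section are continuous. A \emph{configuration of index $m\ge1$} is the zero set $Z$ of an odd map $\Theta\colon S^{m+c-1}\to\R^c$, for some $c\ge0$. The index is part of the data. We write $\hat Z=[0,1]Z\subseteq\R^{m+c}$. Configurations have the following two properties.
\begin{enumerate}
\item[(C1)] If $l<m$, then the zero set of an odd map $Z\to\R^l$ is a configuration of index $m-l$. In particular, it is nonempty.
\item[(C2)] The join $Z^{*R}=\{(\zeta_1,\dots,\zeta_R)\in\hat Z^R:\sum_j|\zeta_j|^2=1\}$ is a configuration of index $Rm$.
\end{enumerate}
For (C1), extend the map to an odd map on the sphere and use the Borsuk--Ulam theorem. For (C2), apply the homogeneous extension of $\Theta$ in each coordinate.

Let $B(Z)$ be the C*-algebra of even continuous functions on $\hat Z$, and define $\omega_Z\in B(Z)$ by $\omega_Z(y)=|y|^2$. Given an odd map $v$ from $Z$ to the unit sphere of $\C^K$ and a selfadjoint $b\in M_K(B(Z))$, set
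\[
\mu_v(b)=\min_{z\in Z}\langle b(z)v(z),v(z)\rangle .
\]
The following proposition provides our connecting maps.

\begin{proposition}\label{prop:step}
Let $Z$ have index $m$, let $v$ be as above, and let $0<\theta<m$ and $\ep>0$. Let $\cF\subseteq B(Z)$, $\mathcal G\subseteq M_K(B(Z))_{\mathrm{sa}}$ and $Y\subseteq\hat Z$ be finite. Then every infinite set of positive integers contains a number $q$ for which there are
\begin{itemize}
\item a configuration $Z'$ of index $m'=\lceil\theta q\rceil$ which is a manifold of dimension $m'-1$,
\item an odd map $v'$ from $Z'$ to the unit sphere of $\C^K\otimes\C^q$,
\item a unital completely positive map $\psi\colon B(Z)\to M_q(B(Z'))$, and
\item an invertible element $S\in M_q(B(Z'))$,
\end{itemize}
with the following properties:
\begin{enumerate}
\item $\|\psi(fg)-\psi(f)\psi(g)\|<\ep$ for $f,g\in\cF$;
\item $\dist(\psi(f),S^{-1}M_qS)<\ep$ for $f\in\cF$, where $M_q$ denotes the constant matrices;
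\item for each $y\in Y$ there is a nonzero projection $p\in M_q$ with $p\psi(f)p=f(y)p$ for all $f$;
\item $\mu_{v'}((\id\otimes\psi)(b))>\mu_v(b)-\ep$ for $b\in\mathcal G$;
\item $\tr(\psi(\omega_Z)(y'))<\ep$ for all $y'\in\hat Z'$.
\end{enumerate}
\end{proposition}

We fix these data and introduce the setting for the proof. Let $x_1=\omega_Z$, and let $x_2,\dots,x_d$ be the quadratic monomials in the coordinates on $\hat Z$. These contractions generate $B(Z)$ as a unital Banach algebra.

By residual finiteness of free groups, for each $\nu$ there is a finite group $G_\nu$ with generators $g_1,\dots,g_d$ whose Cayley graph has girth greater than $\nu+2$. Let $\lambda$ be its left regular representation, and set $N_\nu=2^\nu|G_\nu|$. Choose $q_\nu\ge N_\nu(N_\nu+1)$ in the given infinite set, and put $w_\nu=\lfloor q_\nu/N_\nu\rfloor-1$ and $R_\nu=N_\nu w_\nu$. Then $w_\nu\ge N_\nu$, $q_\nu-R_\nu\to\infty$ and $R_\nu/q_\nu\to1$. Matching standard bases, we identify
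\[
\C^{R_\nu}=\C^{2^\nu}\otimes\ell^2(G_\nu)\otimes\C^{w_\nu}=\C^{N_\nu}\otimes\C^{w_\nu}.
\]

We work with sequences of configurations $Z_\nu\subseteq Z^{*R_\nu}$ such that
\begin{equation}\label{eq:large}
\liminf_\nu\ \mathrm{index}(Z_\nu)/R_\nu>\theta,
\end{equation}
beginning with $Z_\nu=Z^{*R_\nu}$. Finitely many values of $\nu$ may always be ignored. Let $\cQ$ be the C*-algebra of bounded sequences of even maps $Z_\nu\to M_{R_\nu}$, modulo the sequences that tend uniformly to $0$. A \emph{vector} is a bounded sequence $\alpha$ of odd maps $\alpha_\nu\colon Z_\nu\to\C^{R_\nu}$, and we set $\|\alpha\|=\limsup_\nu\|\alpha_\nu\|_\infty$. The elements $\alpha\beta^*$, for vectors $\alpha$ and $\beta$, span an algebraic ideal $I_0$ of $\cQ$. We denote its closure by $I$.

To \emph{shrink} is to replace $(Z_\nu)$ by a sequence of smaller configurations that still satisfies \eqref{eq:large}, and to restrict all functions. Identities and upper bounds on norms are preserved by shrinking. We will shrink only finitely many times.

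Let $T_i\in\cQ$ be the unitary given by $1\otimes\lambda(g_i)\otimes1$. Let $\cP_l$ be the partition in $\cQ$ obtained by cutting the basis of $\C^{2^\nu}$ into $2^l$ consecutive blocks of equal size. Finally, let $\pi\colon B(Z)\to\cQ$ be the $*$-homomorphism given by
\[
\pi_\nu(f)(\zeta)=\diag(f(y_1),\dots,f(y_{R_\nu})),\qquad y_j=\frac{\zeta_j}{\max\{|\zeta_j|,1/R_\nu\}} .
\]
Each $\cP_l$ commutes with the unitaries $T_i$ and with the range of $\pi$.

We call a vector $\alpha$ \emph{flat} if there is a constant $C$ such that, for all large $\nu$,
\begin{equation}\label{eq:flat}
|(x\otimes1)\alpha_\nu(\zeta)|^2\le C\tr(x^*x)\qquad(x\in M_{N_\nu},\ \zeta\in Z_\nu).
\end{equation}

\begin{lemma}\label{lem:flat}
Any vector can be made flat by shrinking.
\end{lemma}

\begin{proof}
We suppress $\nu$ and assume that $|\alpha(\zeta)|\le1$. Regard $\alpha(\zeta)$ as an $N\times w$ matrix, and let $s=\lfloor N/C\rfloor$. The odd map $\alpha'=(\alpha\alpha^*-C/N)_+\,\alpha$ takes values in the matrices of rank at most $s$. These form a complex algebraic cone of dimension $D=s(N+w-s)\le2R/C$. The kernel of a generic linear map $\Lambda\colon\C^R\to\C^D$ meets this cone only in $0$. On the zero set of $\Lambda\circ\alpha'$ we therefore have $\alpha\alpha^*\le C/N$, which gives \eqref{eq:flat}. By (C1), passing to this zero set lowers the index by at most $4R/C$. So \eqref{eq:large} is preserved if $C$ is large.
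\end{proof}

\begin{lemma}\label{lem:cut}
Let $\delta>0$, and let $\mathcal V$ be a finite set of vectors. After shrinking, there are a positive contraction $e\in I$ and an element $a\in I_0$, strictly triangular for some $\cP_l$, such that
\[
\|e-a\|<\delta,\qquad\|[e,\pi(x_i)]\|<\delta\quad(i\le d),\qquad\|e\alpha-\alpha\|<\delta\quad(\alpha\in\mathcal V).
\]
\end{lemma}

\begin{proof}
Fix $J>3/\delta$ and set $l_1=0$. Suppose that $l_j$ has been chosen. The ideal $I$ has an approximate unit that is quasicentral in $\cQ$ \cite{Ar}. Take an element $u$ far out in it, and set $u_j=\sum_{Q\in\cP_{l_j}}QuQ$. Since $\alpha\alpha^*\in I$, we can ensure that $\|u_j\alpha-\alpha\|<\delta$ for $\alpha\in\mathcal V$ and $\|[u_j,\pi(x_i)]\|<\delta$ for $i\le d$.

Approximate $u_j$ within $1/(2J)$ by a finite sum $\sum_k\alpha_k\beta_k^*$, and shrink so that each $\beta_k$ is flat. By \eqref{eq:flat}, we have $\|Q\beta_k\|^2\le C2^{-l}$ for $Q\in\cP_l$. Hence there is $l_{j+1}>l_j$ with $\|u_jQ\|\le1/J$ for all $Q\in\cP_{l_{j+1}}$.

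After $J$ steps, apply Lemma \ref{lem:average} to $e=\frac1J\sum_ju_j$. The resulting strictly triangular element can be taken in $I_0$, by approximating each of its blocks.
\end{proof}

The next lemma uses a finite model of a dual system for free unitaries, in the spirit of \cite{Vo}.

\begin{lemma}\label{lem:comm}
Given $z_1,\dots,z_d\in I_0$, after shrinking there is $\xi\in\cQ$ with $[T_i,\xi]=z_i$ for all $i$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $z_j=\alpha\beta^*$ for one index $j$, and that the other $z_i$ vanish. Shrink so that $\alpha$ and $\beta$ are flat. Let $(\delta_g)$ be the standard basis of $\ell^2(G_\nu)$, and define operators $U_\nu(\zeta),V_\nu(\zeta)\colon\ell^2(G_\nu)\to\C^{R_\nu}$ by
\[
U_\nu(\zeta)\delta_g=(1\otimes\lambda(gg_j^{-1})\otimes1)\alpha_\nu(\zeta),\qquad
V_\nu(\zeta)\delta_g=(1\otimes\lambda(g)\otimes1)\beta_\nu(\zeta).
\]
They are $G_\nu$-equivariant and odd in $\zeta$. They are uniformly bounded by \eqref{eq:flat}, because the unitaries $\lambda(g)$ are orthonormal for $\tr$.

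From the Cayley graph, with edges $\{g,g_ig\}$, remove the edge $\{1,g_j\}$. Using distances in the remaining graph, set $h_\nu(g)=\max\{0,1-\dist(1,g)/\nu\}$. Then $h_\nu(1)=1$ and $h_\nu(g_j)=0$, while $h_\nu$ changes by at most $1/\nu$ along every other edge. Regarding $h_\nu$ as a multiplication operator, we have
\[
[\lambda(g_i),h_\nu]\delta_g=(h_\nu(g)-h_\nu(g_ig))\,\delta_{g_ig}.
\]
This commutator is thus within $1/\nu$ of $\delta_{g_j}\delta_1^*$ if $i=j$, and within $1/\nu$ of $0$ otherwise. So we can take $\xi=(U_\nu h_\nu V_\nu^*)_\nu$.
\end{proof}

Let $\cQ[t]$ be the algebra of polynomials over $\cQ$ in a central variable $t$.

\begin{lemma}\label{lem:sim}
Let $\eta>0$, and let $z_1,\dots,z_d\in tI_0[t]$ be strictly triangular for $\cP_l$. After shrinking, there is $S\in1+t\cQ[t]$, invertible in $\cQ[t]$, with $\eta T_i+z_i=S^{-1}(\eta T_i)S$ for all $i$.
\end{lemma}

\begin{proof}
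Write $\cP_l=(Q_1,\dots,Q_{2^l})$, and say that $x$ has order $k$ if $Q_axQ_b=0$ whenever $b-a<k$. Suppose that the $z_i$ have order $k\ge1$. Applying Lemma \ref{lem:comm} to their coefficients, we get $\xi\in t\cQ[t]$ with $[\eta T_i,\xi]=z_i$. As the $T_i$ commute with $\cP_l$, we may delete blocks of $\xi$ and assume that it has order $k$. Then $\xi$ is nilpotent, and
\[
(1+\xi)(\eta T_i+z_i)(1+\xi)^{-1}=\eta T_i+\xi z_i(1+\xi)^{-1}.
\]
The new error terms belong to $tI_0[t]$ and have order $2k$. After $l$ such steps they vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
By linearity and approximation, we may assume that $\cF$ consists of all monomials in $x_1,\dots,x_d$ up to some positive degree. Let $\eta>0$ be small. The constants in $O(\eta)$ below depend only on $\cF$, $\mathcal G$ and $K$.

For $f\in B(Z)$ and $s\in[0,1]$, set $f_s(y)=f(\sqrt s\,y)$. Note that $(x_i)_s=sx_i$. Choose nonnegative $\chi_0,\dots,\chi_L\in C([0,1])$ with $\sum_k\chi_k^2=1$ and $\chi_L(1)=1$, such that $\chi_k$ is supported within $1/L$ of $k/L$. A positive contraction $e\in\cQ$ determines a unital completely positive map
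\begin{equation}\label{eq:Psi}
\Psi(f)=\sum_{k=0}^L\chi_k(e)\,\pi(f_{k/L})\,\chi_k(e).
\end{equation}
We claim that for $L$ large, and then $\delta\in(0,\eta)$ small, the inequalities $\|[e,\pi(x_i)]\|<\delta$ imply
\begin{equation}\label{eq:approx}
\|\Psi(fg)-\Psi(f)\Psi(g)\|<\eta\quad(f,g\in\cF),\qquad\|\Psi(x_i)-e\pi(x_i)\|<\eta\quad(i\le d).
\end{equation}
Suppose first that $e$ commutes with the range of $\pi$. Then $e$ and $\pi$ define a $*$-homomorphism on $C([0,1],B(Z))$, which sends $\sum_k\chi_k^2\otimes f_{k/L}$ to $\Psi(f)$. This sum is uniformly close to the function $s\mapsto f_s$, so \eqref{eq:approx} holds with $\eta/2$ for large $L$. The general case follows by passing from a sequence of counterexamples to the quotient of the product by the direct sum. In particular, $L$ and $\delta$ do not depend on the algebra $\cQ$. By polynomial approximation, we may also assume that $\|\alpha\|\le1$ and $\|e\alpha-\alpha\|<\delta$ imply
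\begin{equation}\label{eq:fix}
\sum_k\|\chi_k(e)\alpha-\chi_k(1)\alpha\|<\eta .
\end{equation}

Extend $v$ to $\hat Z$ by $v(tz)=tv(z)$, and set $v'_\nu(\zeta)=(v(\zeta_1),\dots,v(\zeta_{R_\nu}))\in\C^K\otimes\C^{R_\nu}$. This is a unit vector, odd in $\zeta$. Let $\mathcal V$ be the set of its $K$ components, and obtain $e$ and $a$ from Lemma \ref{lem:cut}. Then obtain $S(t)$ from Lemma \ref{lem:sim}, applied to $z_i=t^2a\pi(x_i)$.

Lift $e$ to a sequence of positive contractions. Evaluating \eqref{eq:Psi} at $\zeta\in Z_\nu$ gives a unital completely positive map $\Psi_\zeta\colon B(Z)\to M_{R_\nu}$. Lift $S(t)$, coefficient by coefficient, to polynomials $S_\nu(t)$ with constant term $1$. For large $\nu$, let $\mathrm{ev}\colon B(Z)\to M_{q_\nu-R_\nu}$ be a direct sum of point evaluations that includes all points of $Y$. For $t\in[0,1]$ and $\zeta\in Z_\nu$, define
\begin{equation}\label{eq:def}
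\psi(f)(t\zeta)=\Psi_\zeta(f_{t^2})\oplus\mathrm{ev}(f),\qquad S(t\zeta)=S_\nu(t)(\zeta)\oplus1,\qquad v'(\zeta)=v'_\nu(\zeta)\oplus0 .
\end{equation}
At $t=0$ the first two expressions do not depend on $\zeta$, so they define elements of $M_{q_\nu}(B(Z_\nu))$. For large $\nu$ the element $S$ is invertible. We check (1)--(5) over $Z_\nu$, for $\eta$ small and $\nu$ large.

Property (1) follows from \eqref{eq:approx}, since $f_{t^2}$ is a scalar multiple of $f$ for $f\in\cF$. Property (3) is clear. By \eqref{eq:approx} and the choice of $a$ and $S(t)$,
\[
\|\psi(x_i)-S^{-1}(\eta T_i\oplus\mathrm{ev}(x_i))S\|<4\eta .
\]
Taking products, we see that $\psi(\cF)$ lies within $O(\eta)$ of $S^{-1}M_{q_\nu}S$. This is (2). Strictly triangular matrices have trace zero, so $\tr(\psi(x_1))\le3\eta+1-R_\nu/q_\nu$ everywhere. This is (5). Finally, let $b\in\mathcal G$. By \eqref{eq:fix}, the number $\langle(\id\otimes\psi)(b)(\zeta)v'(\zeta),v'(\zeta)\rangle$ is within $O(\eta)$ of
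\[
\sum_j\langle b(y_j)v(\zeta_j),v(\zeta_j)\rangle\ \ge\ \mu_v(b)-2\|b\|/R_\nu .
\]
For the inequality, note that $y_j=\zeta_j/|\zeta_j|$ unless $|\zeta_j|<1/R_\nu$, and that the sum of $|\zeta_j|^2$ over the exceptional indices is at most $1/R_\nu$. This gives (4).

It remains to reduce the dimension. Fix a large $\nu$ and put $q=q_\nu$. By \eqref{eq:large}, the index of $Z_\nu$ is at least $m'=\lceil\theta q\rceil$. After adding trivial equations, $Z_\nu$ is the zero set of an odd map $\Theta\colon S^{m'+c-1}\to\R^c$. By Dugundji's extension theorem and averaging, $\zeta\mapsto\Psi_\zeta$ extends to an even, pointwise continuous map from this sphere to the convex set of unital completely positive maps. Extend the nonconstant coefficients of $S_\nu$ to even maps, and extend $v'$ to an odd map that has norm one near $Z_\nu$. Define $\psi$ and $S$ again by \eqref{eq:def}.

By compactness, the invertibility of $S$ and the strict inequalities in (1), (2), (4) and (5) persist over a neighborhood of $Z_\nu$. Odd maps are sections of a vector bundle over projective space. So $\Theta$ can be approximated by smooth odd maps having $0$ as a regular value. Let $Z'$ be the zero set of a sufficiently close approximation.
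\end{proof}

We now assemble these maps into a generalized inductive limit in the sense of \cite{BK}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $j>r$. Let $Z_0$ be the unit sphere of $\C^j$, of index $m_0=2j$, and set $v_0(z)=z$ and $k_0=1$. We apply Proposition \ref{prop:step} recursively, with $K=jk_n$ at step $n$. This gives configurations $Z_n$ of index $m_n$, odd maps $v_n$, and
\[
A_n=M_{k_n}(B(Z_n)),\qquad\varphi_n=\id\otimes\psi_n\colon A_n\to A_{n+1},\qquad S_n=1\otimes S\in A_{n+1},
\]
where $k_{n+1}=k_nq_n$. Choose the numbers $q_n$ so that $(k_n)$ has type $\n$. At step $n$, choose $\theta$ with $2rk_n<\theta<\min\{m_n,(2r+2^{-n})k_n\}$. Then
\begin{equation}\label{eq:ratio}
m_n>2rk_n\quad\text{and}\quad m_n/k_n\to2r .
\end{equation}

Write $\varphi_{n,l}\colon A_l\to A_n$ for the compositions. Fix a dense sequence in each $A_l$, and let $\cD_n\subseteq A_n$ consist of the images of the first $n$ terms of the sequences in $A_0,\dots,A_n$. We choose numbers $\ep_n>0$, with $\ep_0\le1/16$ and $\ep_{n+1}\le\ep_n/2$, and finite sets $\cF_n\subseteq A_n$ containing $\cD_n\cup\varphi_{n-1}(\cF_{n-1})$. By taking the finite sets in Proposition \ref{prop:step} large enough and the tolerance small enough, we arrange the following.
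\begin{enumerate}
\item[(a)] $\|\varphi_n(ab)-\varphi_n(a)\varphi_n(b)\|<\ep_n$ for $a,b\in\cF_n$.
\item[(b)] For each $a\in\cD_n$ there is $c_a\in M_{k_{n+1}}$ with $\|\varphi_n(a)-S_n^{-1}c_aS_n\|<\ep_n$. The set $\cF_{n+1}$ contains $S_n$, $S_n^{-1}$ and all $c_aS_n$. The number $\ep_{n+1}$ is chosen after these elements, and is small enough for \eqref{eq:local} below.
\item[(c)] If $f$ is the real part of an element of $\cD_n$, then there is a nonzero projection $p\in M_{k_{n+1}}$ with $p\varphi_n(f)p=(\max\mathrm{sp}(f))\,p$.
\item[(d)] For $l\le n$, let $b_{n,l}=1_j\otimes\varphi_{n,l}(\omega_{Z_l}1)\in M_j(A_n)$. Then $\mu_{v_{n+1}}(b_{n+1,l})>\mu_{v_n}(b_{n,l})-\ep_n$. Also, $\tr(\psi_n(\omega_{Z_n}))<\ep_n$ everywhere.
\item[(e)] For all positive integers $i,C\le n$ and all $i\times i$ matrices $a,b$ with entries in $\cD_n$, the set $\cF_n$ contains the entries of $x$, $x^*$ and $bx$, for some $x$ that minimizes $\|x^*bx-a\|$ up to $1/n$ over the ball of radius $C$ in $M_i(A_n)$.
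\end{enumerate}

For $a\in A_n$, let $\bar a$ be the class of $(\varphi_{i,n}(a))_{i\ge n}$ in $\prod_iA_i/\bigoplus_iA_i$. The map $a\mapsto\bar a$ is unital, completely positive and $M_{k_n}$-bimodular, and we identify $M_{k_n}$ with its image. Let $A$ be the closure of the increasing union of the ranges of these maps. By (a),
\begin{equation}\label{eq:mult}
\|\overline{ab}-\bar a\,\bar b\|\le2\ep_n\qquad(a,b\in\cF_n).
\end{equation}
If $(a_n)$ is any bounded lift of $a\in A$, then
\begin{equation}\label{eq:lift}
\bar a_n\to a\quad\text{and}\quad\dist(a_n,\cD_n)\to0,
\end{equation}
as one sees first on the dense union. It follows that $A$ is a separable unital C*-algebra.

\emph{The algebra $A$ is Banach UHF.} By (b) and \eqref{eq:mult}, if $\ep_{n+1}$ is small in terms of $\ep_n$ and the norms of $S_n$, $S_n^{-1}$ and the $c_a$, then $\bar S_n$ is invertible and
\begin{equation}\label{eq:local}
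\dist\big(\bar a,(\bar S_n)^{-1}M_{k_{n+1}}\bar S_n\big)<2\ep_n\qquad(a\in\cD_n).
\end{equation}
So Criterion \ref{crit} applies. In particular, $A$ has a unique tracial state $\tau$.

\emph{It is nuclear.} Let $\tilde A$ be the preimage of $A$ in $\prod_iA_i$. The unital completely positive maps
\[
(a_i)_i\mapsto(a_0,\dots,a_n,\varphi_{n+1,n}(a_n),\varphi_{n+2,n}(a_n),\dots)
\]
factor through the nuclear algebras $A_0\oplus\dots\oplus A_n$, and they converge pointwise to the identity of $\tilde A$. Hence $\tilde A$ is nuclear, and so is its quotient $A$.

\emph{It is simple.} Let $a\in A$ be positive of norm one. For large $n$, some element of $\cD_n$ has real part $f$ with $\|a-\bar f\|<1/4$. Then $\max\mathrm{sp}(f)>3/4$. The projection $p$ from (c) satisfies $pap\ge p/2$. Since $p$ is full, so is $a$.

\emph{We have $\rc(A)\ge r$.} Let $0<r'<r$. Choose a projection $p$ in some $M_j(M_{k_n})$ with $r'<\tau(p)<r$. For a large $l$, let $b=\bar b_{l,l}\in M_j(A)$. The state $c\mapsto\tau(\bar c)$ on $A_{l+1}$ is invariant under conjugation by constant unitaries, so it is an average of normalized traces at points. Hence $\tau(b)\le j\ep_l$ by (d). We may therefore assume that
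\[
d_\tau((b-\tfrac12)_+)+r'\le2j\ep_l+r'<\tau(p).
\]
Suppose that $(b-\frac12)_+\precsim p$. Then $x^*px\ge b-\frac58$ for some $x\in M_j(A)$. A lift $(x_n)$ of $x$ satisfies $x_n^*px_n\ge b_{n,l}-\frac34$ for large $n$. Since $\mu_{v_l}(b_{l,l})=1$, condition (d) gives $\mu_{v_n}(b_{n,l})\ge\frac78$. Thus
\[
z\mapsto p\,x_n(z)\,v_n(z)
\]
is an odd map on $Z_n$ without zeros. It takes values in the range of $p$, whose real dimension is $2k_n\tau(p)<m_n$. This contradicts (C1), so $\rc(A)\geq r'$.

\emph{We have $\rc(A)\le r$.} Let $a,b\in M_i(A)$ be positive with $d_\tau(a)+r<d_\tau(b)$, and let $(a_n)$ and $(b_n)$ be bounded positive lifts. Fix $\delta>0$. Choose $\delta'>0$ and continuous $f,g\colon[0,\infty)\to[0,1]$ such that $f(0)=0$, $f=1$ on $[\delta,\infty)$, $g=0$ on $[0,\delta']$, and $\tau(f(a))+r<\tau(g(b))$. Every ultralimit of tracial states of the algebras $A_n$ restricts to $\tau$ on $A$. Using \eqref{eq:ratio}, we deduce that for large $n$ and all $y\in\hat Z_n$,
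\[
\rank(a_n(y)-\delta)_++m_n/2\le\rank(b_n(y)-\delta')_+ .
\]
The spectrum of $B(Z_n)$ has dimension $m_n$. So \eqref{eq:toms} provides $u_n\in M_i(A_n)$ with $\|u_n^*(b_n-\delta')_+u_n-a_n\|<2\delta$. Put $x_n=h(b_n)u_n$, where $h(t)=((t-\delta')_+/t)^{1/2}$ and $h(0)=0$. Then
\[
\|x_n^*b_nx_n-a_n\|<2\delta\quad\text{and}\quad\|x_n\|^2\le(\|a_n\|+2\delta)/\delta'.
\]
By \eqref{eq:lift}, we may replace $a_n$ and $b_n$ by matrices with entries in $\cD_n$, with an error tending to $0$. Since $(x_n)$ is bounded, we may then replace $x_n$ by the element chosen in (e), for a fixed $C$. Now \eqref{eq:mult} and \eqref{eq:lift} give $\limsup_n\|\bar x_n^*b\,\bar x_n-a\|\le2\delta$. As $\delta$ is arbitrary, $a\precsim b$.
\end{proof}

\section{Nonclassification}

In this section there is no topological obstruction to preserve, so we may enlarge matrices by many zeros. A variant of Rota's model \cite{Rota} then supplies the similarities.

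\begin{lemma}\label{lem:rota}
For all $d$ and $M$ there is $N$ with the following property. If $B$ is a unital Banach algebra and $z_1,\dots,z_d\in M_M(B)$ are strictly upper triangular, then for every $\ep>0$ there is an invertible $S\in M_{MN}(B)$ with $\dist(z_i\oplus0,S^{-1}M_{MN}S)<\ep$ for all $i$.
\end{lemma}

\begin{proof}
Let $W$ be the set of words of length less than $M$ in the letters $1,\dots,d$, and let $N=|W|$. For $w\in W$, write $z_w$ for the corresponding product of the $z_i$. On functions $\zeta\colon W\to B^M$, extended by zero to longer words, define scalar matrices $L_i$ by $(L_i\zeta)(w)=\zeta(wi)$. Decompose such functions as $\xi\oplus\zeta$, where $\xi\in B^M$ is the value at the empty word and $\zeta$ vanishes there. Define an invertible matrix $S_0$ by $S_0(\xi\oplus\zeta)(w)=z_w\xi+\zeta(w)$. Since $z_w=0$ for words of length $M$,
\[
S_0^{-1}L_iS_0(\xi\oplus\zeta)=\big(z_i\xi+\zeta(i)\big)\oplus\big(\zeta(wi)-z_w\zeta(i)\big)_{w\ne\emptyset}.
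\]
For $1\le a\le M$, give the coordinate $(a,w)$ weight $aM+|w|$ if $w\neq\emptyset$, and weight $0$ otherwise. Every term above other than $z_i\xi$ strictly lowers the weight. If $D_s=\diag(s^{\mathrm{weight}})$, then $(S_0D_s)^{-1}L_iS_0D_s\to z_i\oplus0$ as $s\to0$.
\end{proof}

For each $n\geq1$ there is a positive scalar matrix $h_n$ of norm one, within $1/n$ of a strictly upper triangular matrix. To see this, let $\cP_j$ cut the basis of $\C^{J^{2J}}$ into $J^{2(j-1)}$ consecutive equal blocks. Let $u_j$ be the projection onto the vectors that are constant on these blocks, and apply Lemma \ref{lem:average} with $J>3n$. After tensoring with $\diag(\frac1n,\frac2n,\dots,1)\otimes1_2$, we may assume that the spectrum of $h_n$ contains $\frac1n,\frac2n,\dots,1$, and that every eigenvalue has multiplicity at least two.

Our construction is modeled on those of Goodearl \cite{Go} and Dadarlat \cite{Da}. Let $D$ be the full C*-algebra of the free group $\mathbb F_\infty$. It has a separating sequence $(\rho_j)$ of finite-dimensional unital representations \cite{Ch}. Let $X$ be a nonempty compact subset of the Hilbert cube, with a dense sequence $(\xi_i)$, and put
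\[
B_X=\{f\in C([0,1]\times X,D):f|_{\{0\}\times X}\text{ is a constant scalar}\}.
\]
For $s\in[0,1]$, set $\sigma_s(f)(t,\xi)=f(st,\xi)$. If $h_n=\sum_ss\,p_s$ is the spectral decomposition, set $\sigma_{h_n}(f)=\sum_sp_s\otimes\sigma_s(f)$. Let $\theta_n$ be the direct sum, over $1\le a,i,j\le n$, of $2n^{n-a}$ copies of the representation
\[
f\mapsto\rho_j(f(a/n,\xi_i)).
\]
We call $a$ the \emph{level} of such a summand. Define injective unital $*$-homomorphisms
\[
\psi_n=\sigma_{h_n}\oplus\sigma_0^{\oplus c_n}\oplus\theta_n\colon B_X\to M_{q_n}(B_X),
\]
and put $k_1=1$ and $k_{n+1}=k_nq_n$. We choose $c_n\ge2$ to be at least the number $MN$ from Lemma \ref{lem:rota}, where $d=n$ and $M$ is the size of $h_n$. We also choose it so that $(k_n)$ has type $\n$. These integers do not depend on $X$. Let $A_X$ be the inductive limit of the algebras $M_{k_n}(B_X)$ along the maps $\varphi_n=\id\otimes\psi_n$.

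\begin{lemma}\label{lem:AX}
The C*-algebra $A_X$ is simple, $\cZ$-stable and Banach UHF of type $\n$.
\end{lemma}

\begin{proof}
A nonzero $f\in M_{k_l}(B_X)$ is a direct summand of its image at every later stage, and $(\id\otimes\theta_n)(f)\ne0$ for large $n$. So the image of $f$ is eventually full, and $A_X$ is simple. The summands of $\psi_n$ have multiplicity at least two. Hence $A_X$ is approximately divisible, and so it is $\cZ$-stable \cite{TW}.

Enumerate as $x_1,x_2,\dots$ the functions $(t,\xi)\mapsto t\chi(\xi)u_g$, where $\chi$ is a monomial in the coordinates and $u_g\in D$ is a group element. These contractions generate $B_X$ as a unital Banach algebra, and $\psi_n(x_i)=(h_n\otimes x_i)\oplus0\oplus\theta_n(x_i)$. By Lemma \ref{lem:rota}, there is an invertible $S_n\in M_{q_n}(B_X)$ such that $\psi_n(x_i)$ is within $2/n$ of $S_n^{-1}M_{q_n}S_n$ for $i\le n$. Let $E_n\subseteq A_X$ be the image of $M_{k_n}\otimes S_n^{-1}M_{q_n}S_n$.

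For $y\in M_{k_l}$, the image of $y\otimes x_i$ at stage $n$ has the form $y'\otimes x_i+y''\otimes1$ with $\|y'\|\le\|y\|$. Its distance to $E_n$ is thus at most $2\|y\|/n$ for $n\ge i,l$. The elements whose distance to $E_n$ tends to $0$ form a closed subalgebra, which must therefore be $A_X$. Now apply Criterion \ref{crit}.
\end{proof}

\begin{lemma}\label{lem:iso}
If $X$ and $X'$ are homeomorphic, then $A_X\cong A_{X'}$.
\end{lemma}

\begin{proof}
We may assume that $X=X'$, with two dense sequences $(\xi_i)$ and $(\xi'_i)$ giving representations $\theta_n$ and $\theta_n'$. Choose $\delta_n\to0$ such that the first $n$ terms of each sequence are $\delta_n$-dense.

Fix $n$ and $j$, and consider the summands involving $\rho_j$. At a level $a\ge2$, the representation $\theta_n$ has $2n^{n-a+1}$ of them. This is the multiplicity in $\theta_n'$ of each single index $i$ at level $a-1$. So the summands of $\theta_n$ of level at least $2$ can be injected into those of $\theta'_n$, lowering levels by one and moving points of $X$ by at most $\delta_n$. There is a similar injection in the other direction. The two injections split all the summands into alternating chains that end at level $1$. Pair consecutive terms in each chain, starting from the top. The unpaired summands have level $1$ and are equally many on the two sides, and we pair them arbitrarily.

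Each $f\in B_X$ is uniformly continuous and constant on $\{0\}\times X$. So after conjugating $\theta'_n$ by a permutation matrix, which does not change the limit algebra up to isomorphism, we have $\|\theta_n(f)-\theta'_n(f)\|\to0$. This convergence is uniform on compact subsets of $B_X$.

Let $f\in M_{k_l}(B_X)$, and let $f_n$ be its image at stage $n$ of the first system. It is a direct sum of a constant matrix and of elements $(\id\otimes\sigma_s)(f)$. For $m>n$, the images of $f_n$ at stage $m$ of the two systems differ only in mutually orthogonal blocks coming from $\theta_i$ and $\theta_i'$, with $i\ge n$. Hence
\[
\|\varphi_{m,n}(f_n)-\varphi'_{m,n}(f_n)\|\le\sup_{i\ge n}\ \sup_{s\in[0,1]}\big\|\big(\id\otimes(\theta_i-\theta'_i)\sigma_s\big)(f)\big\|,
\]
and the right side tends to $0$ as $n\to\infty$. Realize both limits inside $\prod_mM_{k_m}(B_X)/\bigoplus_mM_{k_m}(B_X)$. The estimate shows that the first is contained in the second, and by symmetry they are equal.
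\end{proof}

We will recover $X$ from the way in which $A_X$ fails to be nuclear. Let $C$ be the unital full free product of $C^*_r(\mathbb F_2)$ and $D$. For a C*-algebra $A$, set
\[
\Delta(A)=\ker(A\otimes_{\max}C\to A\otimes_{\min}C).
\]

\begin{lemma}\label{lem:prime}
The C*-algebra $\Delta(D)$ is nonzero and prime.
\end{lemma}

\begin{proof}
Consider $\sum_gu_g\otimes\lambda(g)$, where $g$ runs over the generators of $\mathbb F_2\subseteq\mathbb F_\infty$ and their inverses. Its minimal norm is less than $4$, by Fell absorption and nonamenability. Its maximal norm is $4$, as the right and left regular representations of $\mathbb F_2$ show. So $\Delta(D)\ne0$, and it remains to show that $D\otimes_{\max}C$ is prime.

Given $a_1,a_2\in D\otimes_{\max}C$ of norm one, we find an irreducible representation that kills neither. Choose irreducible representations $\pi_i$ on $H_i$ with $\|\pi_i(a_i)\|=1$. Approximate $a_i$ within $1/3$ by $a_i'\in D_0\odot C_0$, where $D_0$ and $C_0$ are obtained from $D$ and $C$ by keeping only finitely many generators of $\mathbb F_\infty$. On $H_1\otimes H_2\otimes\C^2\otimes\C^2$, the algebras
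\[
\tilde D=\pi_1(D)\otimes\pi_2(D)\otimes M_2\otimes1\quad\text{and}\quad\tilde C=\pi_1(C)\otimes\pi_2(C)\otimes1\otimes M_2
\]
commute and together act irreducibly. Map $D_0$ into $\tilde D$ by
\[
x\mapsto\pi_1(x)\otimes1\otimes e_{11}\otimes1+1\otimes\pi_2(x)\otimes e_{22}\otimes1 .
\]
Using the remaining free generators, extend this to a surjection $D\to\tilde D$. Define a surjection $C\to\tilde C$ in the same way. The resulting representation $\pi$ of $D\otimes_{\max}C$ is irreducible. Compressing by $1\otimes1\otimes e_{ii}\otimes e_{ii}$ shows that $\|\pi(a'_i)\|\ge\|\pi_i(a_i')\|\ge2/3$. Hence $\pi(a_i)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $P$ be the inductive limit of the algebras $M_{k_n}(C_0((0,1]))$ along the maps $\id\otimes(\sigma_{h_n}\oplus0)$. It is a close relative of the algebra studied in \cite{Ro2}. A nonzero element of one stage does not vanish at $t=1$ at any sufficiently late stage, because the spectrum of $h_n$ contains $\frac1n,\frac2n,\dots,1$. So any two nonzero ideals of $P$ meet, that is, $P$ is prime.

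(1) The functor $\Delta$ commutes with inductive limits along injective maps, since both tensor products do. Also,
\[
\Delta(M_k(B_X))=M_k\otimes C_0((0,1]\times X)\otimes\Delta(D).
\]
On this algebra, finite-dimensional representations of $B_X$ induce the zero map, and $\sigma_s$ acts by rescaling $t$. Therefore
\[
\Delta(A_X)\cong C(X)\otimes P\otimes\Delta(D).
\]
Separable prime C*-algebras are primitive, so $P\otimes\Delta(D)$ is primitive by Lemma \ref{lem:prime}. Every continuous complex function on its primitive ideal space is thus constant. By the Dauns--Hofmann theorem, the center of the multiplier algebra of $\Delta(A_X)$ is $C(X)$. Together with Lemma \ref{lem:iso}, this shows that $A_X\cong A_{X'}$ if and only if $X$ and $X'$ are homeomorphic.

By the Kuratowski--Ryll-Nardzewski theorem, the points $\xi_i$ can be chosen as Borel functions of $X$. As generators of $A_X$, take the matrix units of all the $M_{k_n}$ and their products with the $x_i$. The norm of a $*$-polynomial in these generators is computed at a finite stage. It is the maximum over $(t,\xi)\in[0,1]\times X$ of a continuous function of $t$, $\xi$ and finitely many $\xi_i$. Hence $X\mapsto A_X$ is Borel. Lemma \ref{lem:AX} and \cite{Zi} now give (1).

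(2) Repeat the construction with $D=\C$ and without the summands $\theta_n$. The resulting algebra is nuclear. It depends in a Borel way on $X$, and up to isomorphism only on the homeomorphism class of $X$. It is $\cZ$-stable and Banach UHF of type $\n$, by the proof of Lemma \ref{lem:AX}. Evaluation at $t=0$ maps it onto $M_\n$ with kernel $C(X)\otimes P$. This kernel is the ideal $\{a:\tau(a^*a)=0\}$ of the unique trace, so it is an isomorphism invariant. The center of its multiplier algebra is again $C(X)$, which proves (2).
\end{proof}

\end{document}
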